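# Landau's function increases at half of the integers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $g(n)$ be the maximal order of a permutation of $n$ letters, and let $n_1<n_2<\cdots$ be the integers at which $g$ increases. Nicolas conjectured that $n_j\sim 2j$, that $n_{j+1}-n_j=2$ infinitely often, and that $n_{j+1}-n_j=1$ infinitely often. We prove all three conjectures unconditionally, and show that almost all gaps equal $2$. We also determine, up to logarithms, the typical distance from $\log g$ to its least concave majorant.

## 1. Introduction

Landau [La] proved that $\log g(n)\sim\sqrt{n\log n}$. Much sharper estimates are known, and their error terms are tied to the Riemann hypothesis [MNR, DN]. Far less is known about the local behaviour of $g$.

Call $n$ a *jump* if $g(n)>g(n-1)$. Let $n_1<n_2<\cdots$ be the jumps, and let $\gamma(N)$ be the number of jumps up to $N$. Up to $O(1)$, this is the number of distinct values of $g$ on $[1,N]$. Nicolas [N3] conjectured that

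1. $n_j\sim 2j$;
2. $n_{j+1}-n_j=2$ infinitely often;
3. $\liminf (n_{j+1}-n_j)=1$.

He had shown that the gaps are unbounded [N1]. As far as I know, the best previous bounds for $\gamma$ are his [N2, N3]:
$$N^{3/4-\varepsilon}\le \gamma(N)\le N-cN^{3/4}/\sqrt{\log N}.$$
In [N3] he also proved $\liminf(n_{j+1}-n_j)\le 20000$, and observed that this lower limit is at most the corresponding one for primes. Results on bounded prime gaps therefore improve the constant; for example, [Po] gives $246$. That route needs the twin prime conjecture to reach $2$, and it cannot reach $1$.

**Theorem 1.** For every $A>0$,
$$\gamma(N)=\frac N2+O_A\Big(\frac{N}{\log^A N}\Big).$$
Moreover, $n_{j+1}-n_j=2$ for all but $O_A(J/\log^AJ)$ indices $j\le J$.

**Theorem 2.** There is a constant $C$ such that, for large $N$, at least $N^{73/120}/\log^C N$ jumps $n_j\le N$ satisfy $n_{j+1}-n_j=1$.

The proof also describes a typical value of $g$. Let $\Psi$ be the least concave majorant of $\log g$. Let $P^+$ be the largest prime factor of $g(n)$, and let $\mu_1<\mu_2$ be the two smallest primes not dividing $g(n)$.

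**Theorem 3.** For every $A>0$ there is $C$ such that all but $O_A(N/\log^AN)$ integers $n\le N$ satisfy:

(i) $\log\big(g(n+2)/g(n)\big)=(2+o(1))/\sqrt{n\log n}$;

(ii) $n^{-13/120}\log^{-C}n\le \Psi(n)-\log g(n)\le n^{-13/120}\log^Cn$;

(iii) $n^{1/4}\log^{-C}n\le P^+-\mu_1\le n^{1/4}\log^Cn$, and $|P^+-\mu_2|\le (P^+-\mu_1)/\log^An$.

Deléglise, Nicolas and Zimmermann [DNZ, §§1.4–1.5] raised the problem of bounding the "benefit" of $g(n)$. They also guessed that $\mu_1$ can be much farther from $P^+$ than $\mu_2$ is. Parts (ii) and (iii) address these two questions for almost all $n$.

**Method.** Computing $g(n)$ is a knapsack problem with one level for each exponent $k$. We start from the superchampion and benefit method of Ramanujan and Nicolas [Ra, N2]. A metric Diophantine argument shows that only four levels are usually active (§§3–4). Exchanges between levels show that about $n^{1/4}$ units of weight are left to spend on the first level. This is enough to spend two further units profitably, which gives the lower bound in Theorem 1 (§§5–7).

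For the upper bound we must exclude near-ties between solutions of opposite parity. The key is the derivative identity (3.4). Theorem 2 follows by studying the places where the parity does change (§8).

## 2. Preliminaries

Besides the prime number theorem, we use two results on primes.

**(J)** (Jia [Ji].) Let $\vartheta=1/20+\varepsilon$, with $\varepsilon>0$ small and fixed. For every $B$, all but $O_B(Y/\log^BY)$ integers $n\in[Y,2Y]$ have $\gg n^\vartheta/\log n$ primes in $[n,n+n^\vartheta]$.

**(K)** (Koukoulopoulos [Ko, Theorem 1.3].) Fix $\varepsilon,B>0$. Let $Y\ge h\ge2$ and $1\le Q^2\le h/Y^{1/15+\varepsilon}$. For all but $O(QY/\log^BY)$ pairs of positive integers $q\le Q$, $n\le Y$, the interval $(n,n+h]$ contains a prime in every reduced class modulo $q$.

### The knapsack problem

Let $\ell$ be the additive function with $\ell(p^a)=p^a$ for $a\ge1$. Then $g(n)=\max\{M:\ell(M)\le n\}$ [La].

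An *item* is a pair $(p,k)$ with $p$ prime and $k\ge1$. It has *level* $k$, *value* $\log p$ and *weight* $w_k(p)$, where
$$w_1(t)=t,\qquad w_k(t)=t^k-t^{k-1}\quad(k\ge2).$$
Write $v(S)$ and $w(S)$ for the total value and weight of a finite set $S$ of items. Since $w_k(p)$ is nondecreasing in $k$, we have $\ell(e^{v(S)})\le w(S)$. Hence
$$\log g(n)=\max\{v(S):w(S)\le n\}.\tag{2.1}$$
The maximum is attained at $S(n)=\{(p,k):p^k\mid g(n)\}$. For $n\ge2$, the weight $w(S(n))=\ell(g(n))$ is the largest jump not exceeding $n$.

### Parameters

Fix $A\ge10$, on which implied constants may depend. Let $X$ be a large integer and put
$$L=\log X,\qquad K=L^A,\qquad \Gamma=K^{30},\qquad Z=e^{\sqrt L}.$$
These are all $X^{o(1)}$, and $Z$ exceeds every fixed power of $L$. Also put
$$\eta=X^{-13/60},\qquad \xi=X^{-2/5},\qquad H=X^{11/30},\qquad M_k=(\eta X^{1/k})^{1/2}.$$
Thus
$$(M_1,M_2,M_3,M_4)=(X^{47/120},X^{17/120},X^{7/120},X^{2/120}),\qquad M_2M_3M_4=\eta^{-1}.$$

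### Benefits

For real $x\in[X,2X]$ let
$$\rho=x/\log x,\qquad S_x=\{(p,k):w_k(p)\le\rho\log p\},\qquad W(x)=w(S_x).$$
Items of $S_x$ have weight at most $x$ and level $O(L)$, and $W(x)\sim x^2/(2\log x)$.

For $k\ge2$ the function $w_k(t)/(t\log t)$ is increasing, and the primes of level $k$ in $S_x$ are $O(X^{1/2})$. So $S_x$ gains $O(1)$ items in each level when $x$ increases by $1$. Therefore
$$W(x+1)-W(x)\ll XL.\tag{2.2}$$

The *benefit* of a set $S$ is
$$b_x(S)=\sum_{(p,k)\in S\triangle S_x}|w_k(p)-\rho\log p|=w(S)-W(x)-\rho\,(v(S)-v(S_x)).$$
Put
$$B_x(n)=b_x(S(n))+n-w(S(n))=n-W(x)-\rho\,(\log g(n)-v(S_x)).$$
By (2.1),
$$B_x(n)\le b_x(S)+n-w(S)\quad\text{whenever }w(S)\le n.\tag{2.3}$$

For $k\le4$, let $x_k\sim(x/k)^{1/k}$ be the large solution of $w_k(x_k)=\rho\log x_k$. Thus $x_1=x$, and level $k$ of $S_x$ consists of the primes up to $x_k$. The function $w_k(t)-\rho\log t$ is convex on $[2,\infty)$. It has derivative $\asymp X/x_k$ on $[x_k/2,2x_k]$, and it is $\le-\rho/2$ at $t=2$. Hence
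$$|w_k(p)-\rho\log p|\ \begin{cases}\asymp X|p/x_k-1|&\text{if }x_k/2\le p\le2x_k,\\ \gg\rho&\text{otherwise.}\end{cases}\tag{2.4}$$

Finally put
$$\theta_k=\frac{\log x_k}{\log x}=\frac{w_k(x_k)}x,\qquad c_k=\frac{x_kw_k'(x_k)}x,\qquad \phi_m(x)=\sum_{k=1}^4m_k\theta_k\quad(m\in\mathbb R^4).$$
We have $\theta_1=c_1=1$, and $c_k=\theta_k\big(k+1/(x_k-1)\big)$ for $k\ge2$.

## 3. Good values of $x$

Let $z=1/\log x$. For $k=2,3,4$, the equation defining $x_k$ reads
$$k\theta_k=1+z\log\theta_k-z\log(1-e^{-\theta_k/z}).$$
The last term, extended by $0$ for $z\le0$, is smooth and vanishes to infinite order at $z=0$. By the implicit function theorem, $\theta_k$ is a smooth function of $z$ near $0$. Comparing coefficients gives, with $a=\log k$,
$$k\theta_k=1-a(z+z^2+z^3+z^4)-\tfrac12a^2(z^3+3z^4)-\tfrac13a^3z^4+O(z^5).\tag{3.1}$$
In particular,
$$c_k=1-\frac{\log k}{L}+O(L^{-2})\qquad(1\le k\le4).\tag{3.2}$$

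For $m\in\mathbb Z^4$ let $I_m=\{x\in[X,2X]:|\phi_m(x)|\le Z\eta\}$. Call $m$ *wide* if $I_m\ne\emptyset$ and
$$20ZM_3\le|m_2|\le ZM_2,\qquad |m_3|\le ZM_3,\qquad |m_4|\le ZM_4.$$
For wide $m$, (3.1) gives $|m_1|\asymp|m_2|$ and $|d\phi_m/dz|\asymp|m_2|$. So $I_m$ is an interval, and
$$|I_m|\le X^{1+o(1)}\eta/|m_2|.\tag{3.3}$$

Call $x\in[X,2X]$ *good* if the following five conditions hold.

**(G1)** For $k\le4$ and $x_k^{1/18}\le h\le x_k^{1/2}$, each of $(x_k-h,x_k)$ and $(x_k,x_k+h)$ contains at least $ch/L$ primes. Here $c>0$ is a small constant.

**(G2)** Every item of level $k\ge5$ has $|w_k(p)-\rho\log p|>Z\eta X$.

**(G3)** Every nonzero $m\in\mathbb Z^4$ with $|m_k|\le ZM_k$ $(k=2,3,4)$ and $|\phi_m|\le Z\eta$ is wide.

**(G4)** For $s\in\{1,K^3\}$, no nonzero $m\in\mathbb Z^4$ has $|m_k|\le M_k/s$ $(k=2,3,4)$ and $|\phi_m|\le s^3\eta/K$.

**(G5)** Let $m$ be wide, let $T_3,T_4\in\mathbb Z$, and put $t_k=T_k/x_k-m_k$. If $|\phi_m|,|t_3|,|t_4|\le Z\eta$, then $|F|>Z\xi$, where
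$$F=(1-c_2\log x)\phi_m+(c_3-c_2)t_3+(c_4-c_2)t_4.$$

**Proposition 4.** The set of $x\in[X,2X]$ that are not good has measure $O(X/K)$.

*Proof.* **(G1).** Let $\mathcal E$ be the exceptional set in (J), among integers of size $\asymp X^{1/k}$. For a given $h$, the points $u$ for which $[u-h,u+h]$ contains more than $h/2$ elements of $\mathcal E$ have measure $O(|\mathcal E|)$. For any other $u$, summing (J) over the non-exceptional integers gives $\gg h/L$ primes in each of $(u-h,u)$ and $(u,u+h)$. Take the union over dyadic $h$, and use $dx/dx_k\asymp X^{1-1/k}$.

**(G2).** Only items with $p^k\ll X$ can violate this condition. There are $X^{1/5+o(1)}$ of them, and each excludes measure $X^{1+o(1)}\eta$. The total is at most $X^{1-1/60+o(1)}$.

**(G3).** We work with the variable $z$, which ranges over an interval $J$ of length $\asymp L^{-2}$. It suffices to show that the excluded $z$ have measure at most $X^{-1/240+o(1)}$.

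Put $f=m_2\theta_2+m_3\theta_3+m_4\theta_4$, $\delta=Z\eta$ and $U=\max(|m_2|,|m_3|,|m_4|)$. A vector violating (G3) has $1\le U\le20ZM_3$. The first four derivatives of $f$ are $O(U)$.

By (3.1) and Vandermonde's determinant, an invertible constant linear map takes $(\theta_k-1/k)_{k=2,3,4}$ to
$$\big(z+O(z^2),\ z^3+O(z^4),\ z^4+O(z^5)\big).$$
Similarly, $(\theta_k-1/k)_{k=2,3}$ can be taken to $(z+O(z^2),\,z^3+O(z^4))$. So the Wronskians of $(\theta_2',\theta_3')$ and $(\theta_2',\theta_3',\theta_4')$ have sizes $\asymp z$ and $\asymp z^2$ respectively.

Suppose first that $U<L^2|m_4|$. On $J$ we have $\max_{1\le r\le3}|f^{(r)}|\gg U/L^2$. Hence $J$ splits into $O(1)$ intervals, on each of which one fixed derivative is $\gg U/L^2$ in absolute value. Recall the standard sublevel estimate: if $|f^{(r)}|\ge\lambda$ on an interval, then $|f+m_1|\le\delta$ on a subset of measure $O((\delta/\lambda)^{1/r})$. There are $X^{o(1)}M_4^4$ relevant vectors $m$, so the excluded measure is at most
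$$X^{o(1)}M_4^4\,\eta^{1/3}=X^{-1/180+o(1)}.$$

Now suppose that $U\ge L^2|m_4|$. Then $\max(|f'|,|f''|)\gg U/L$. Since $|J|\ll L^{-2}$, one of $|f'|,|f''|$ is $\gg U/L$ throughout $J$. We bound the measure of the set where $f$ is within $\delta$ of an integer.

If $|f'|\gg U/L$, this measure is $O(L\delta)$. If $|f''|\gg U/L$, the set where $|f'|\le(U\delta)^{1/2}$ has measure $O(L(\delta/U)^{1/2})$. Its complement splits into $O(L)$ intervals on which $|f'|\asymp\nu$ for some $\nu\ge(U\delta)^{1/2}$, and each contributes $O((\nu+1)\delta/\nu)$.

As $U\delta<1$, the measure is $O(L(\delta/U)^{1/2})$ in both cases. Summing over $(m_2,m_3,m_4)$ gives at most
$$X^{o(1)}M_4M_3^{3/2}\eta^{1/2}=X^{-1/240+o(1)}.$$

**(G4).** By (G3) we need only consider wide $m$. For these, $|f'|\asymp|m_2|$ and $|m_2||J|\ge1$. So $f$ is within $s^3\eta/K$ of an integer for a set of $x$ of measure $O(Xs^3\eta/K)$. There are $O(s^{-3}\eta^{-1})$ triples $(m_2,m_3,m_4)$, so the total is $O(X/K)$.

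**(G5).** Fix a wide $m$. For $k=3,4$, (3.3) shows that $m_kx_k$ varies by at most $X^{o(1)}\eta x_k$ on $I_m$. So at most $X^{o(1)}\eta^2X^{7/12}$ pairs $(T_3,T_4)$ are relevant. For each of them, $|t_3|,|t_4|\le X^{o(1)}\eta$ throughout $I_m$.

Fix such a pair. Let a dot denote differentiation with respect to $y=\log x$, and put $\lambda_k=\log x_k$. Differentiating $w_k(x_k)=x\theta_k$ and $\lambda_k=y\theta_k$ gives
$$c_k\dot\lambda_k=\theta_k+\dot\theta_k,\qquad \dot\lambda_k=\theta_k+y\dot\theta_k.$$
Therefore
$$\sum_{k=1}^4m_k(c_k-c_2)\dot\lambda_k=(1-c_2y)\dot\phi_m+(1-c_2)\phi_m.$$
Also $\dot t_k=-(m_k+t_k)\dot\lambda_k$, and $\dot c_k,\dot\lambda_k=O(1)$. Substitute these relations into $\dot F$. The term with $k=2$ vanishes and the main terms with $k=3,4$ cancel, leaving
$$\dot F=(1-c_2)\,m_1+O(X^{o(1)}\eta)\qquad\text{on }I_m.\tag{3.4}$$

By (3.2), $|\dot F|\gg|m_1|/L$. So $|F|\le Z\xi$ on a set of $x$ of measure at most $X^{1+o(1)}\xi/|m_1|$. Since $\sum_{m\text{ wide}}|m_1|^{-1}\le X^{o(1)}\eta^{-1}$, the total excluded measure is at most
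$$X^{1+o(1)}\,\xi\,\eta\,X^{7/12}=X^{1-1/30+o(1)}.\qquad\square$$

**Lemma 5.** Let $x$ be good, $s\in\{1,K^3\}$ and $t\in\mathbb R$. There is $m\in\mathbb Z^4$ with $|m_k|\le2KM_k/s$ $(k=2,3,4)$ and $|\phi_m-t|\le2s^3\eta$.

*Proof.* The inequalities in (G4) define a symmetric convex body $\mathcal C\subset\mathbb R^4$ of volume $16/K$ with no nonzero lattice point. By Minkowski's second theorem, $K\mathcal C$ contains four independent lattice vectors. Rounding coordinates in this basis gives $\mathbb R^4=\mathbb Z^4+2K\mathcal C$. Apply this to the point $(t,0,0,0)$. $\square$

Say that $x$ *covers* $n$ if $|n-W(x)|\le XL^2$. Let $\mathcal N$ be the set of integers covered by some good $x$.

For each integer $j\in[X,2X)$ such that $(j,j+1]$ contains a good point, fix one such point. Denote it by $x(n)$ for all $n$ with $W(j)\le n<W(j+1)$. By (2.2) and Proposition 4,
$$x(n)\text{ is defined for all but }O(X^2L/K)\text{ integers }n\in[W(X),W(2X)).\tag{3.5}$$
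When it is defined, $|n-W(x(n))|\ll XL$. So $x(n)$ covers $n$, $n+1$ and $n+2$.

## 4. Types

Let $p_i$ be the $i$-th prime and $\sigma(i)=p_1+\dots+p_i$. The *excess* of a set of $i$ primes is its sum minus $\sigma(i)$, a nonnegative integer.

The *type* of a set $S$ of items is $(i_1,i_2,i_3,i_4)$, where $i_k$ is the number of items of level $k$. We write $D_k$ for the excess of level $k$. The type and excesses of an integer $n$ are those of $S(n)$.

For $m\in\mathbb Z^4$, let $S_{x,m}$ consist of the first $\pi(x_k)+m_k$ primes in level $k$ for $k\le4$, together with the items of $S_x$ of level at least $5$.

**Lemma 6.** Let $x$ be good and $K^{-2}\le\lambda\le K^2$.

(a) If $|m_k|\le\lambda M_k$ for $1\le k\le4$, then
$$b_x(S_{x,m})\ll L\lambda^2\eta X,\qquad w(S_{x,m})=W(x)+x\phi_m+O(L\lambda^2\eta X).$$

(b) Suppose $b_x(S)\le\lambda^2\eta X$, and put $m_k=i_k-\pi(x_k)$. Then $S$ and $S_x$ agree in all levels $k\ge5$, and
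$$\sum_{(p,k)\in S\triangle S_x}|p/x_k-1|\ll\lambda^2\eta,\qquad |m_k|\ll\lambda M_k,\qquad w(S)=W(x)+x\phi_m+O(\lambda^2\eta X).$$

*Proof.* For $p\asymp x_k$ we have $w_k(p)=x\theta_k+O(X|p/x_k-1|)$.

In (a), the primes changed in level $k$ lie within $O(L\lambda M_k)$ of $x_k$, by (G1). The claims follow from (2.4) and $M_k^2\asymp\eta x_k$.

In (b), the first two claims follow from (G2) and (2.4), and they imply the formula for $w(S)$. At least $|m_k|$ distinct primes are changed in level $k$, so $m_k^2\ll1+\lambda^2\eta x_k$. $\square$

**Lemma 7.**

(a) If a good $x$ covers $n$, then $B_x(n)\ll K^3\eta X$. Moreover, for $k\le4$,
$$|i_k-\pi(x_k)|\le K^2M_k,\qquad |p_{i_k}-x_k|,\ |p_{i_k+1}-x_k|\le K^3M_k,\qquad D_k\le K^4\eta X^{1/k}.$$

(b) For $n\in\mathcal N$, the type of $n$ determines the levels $k\ge5$ of $S(n)$, and it confines $n$ to an interval of length $K^4\eta X$.

(c) For each $k\le4$, at most $O(K^7X^{1-1/k}/\eta)$ types of integers in $\mathcal N$ have a prescribed $i_k$. In particular, there are $O(K^7X/\eta)$ types in all.

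*Proof.* (a) Apply Lemma 5 with $s=1$ and $t=(n-W(x))/x-K^3\eta$. The resulting vector has $|m_1|\ll KM_2$. Lemma 6(a) with $\lambda=2K$ gives
$$w(S_{x,m})=n-K^3\eta x+O(LK^2\eta X)\le n.$$
Now (2.3) gives the bound for $B_x(n)$.

Next apply Lemma 6(b) to $S(n)$ with $\lambda\asymp K^{3/2}$, and let $m$ now denote the vector it produces. Together with (G1), this gives the bounds for $i_k$, $p_{i_k}$ and $p_{i_k+1}$. In level $k$, both $S(n)$ and $S_{x,m}$ differ from $S_x$ by primes whose distances to $x_k$ sum to $O(LK^3\eta x_k)$. This bounds $D_k$. Lemma 6 also gives
$$0\le n-w(S_{x,m})\le K^4\eta X.\tag{4.1}$$

(b) By (a), $i_1$ confines $x$ to an interval of length $2K^3M_1<X^{1/2}$. By (G2), the sets $S_x$ for good $x$ in this interval all have the same levels $k\ge5$. So the type determines the set $S_{x,m}$ in (4.1), and (b) follows.

(c) Given $i_1$, the numbers $x_2,x_3,x_4$ are determined up to $O(1)$. So each $i_k$ with $k\ge2$ has $O(K^2M_k)$ possible values. This settles the case $k=1$.

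Given $i_k$ with $k\ge2$, the parameter $x$ lies in an interval of length $O(K^3M_kX^{1-1/k})$, and hence so does $i_1$. For each $i_1$, the other two coordinates have $O(K^4/(\eta M_k))$ possible values. $\square$

From now on put $h=\lfloor X^{7/40}\rfloor$ and $E=X^{1/2}\Gamma^{-30}$. Call a type *regular* if the following hold, where $P=p_{i_1+1}$.

**(R1)** For $k\le4$, $i=i_k$ and $1\le r\le X^{1/(2k)}$, we have $p_{i+r}-p_{i+1-r}\le\Gamma r$.

**(R2)** Each of $(P-2h,P-h]$ and $(P+h,P+2h]$ contains a prime in every reduced class to every modulus at most $8\Gamma$.

**(R3)** Every closed interval of length $E/2$ inside $[P-\Gamma^3X^{1/2},P]$ contains a prime.

**Lemma 8.** Only $O(K^{-22}X/\eta)$ types of integers in $\mathcal N$ are irregular.

*Proof.* By Lemma 7(c), it suffices to show that only $O(LX^{1/k}/\Gamma)$ values of $i_k$ are excluded.

For (R1), the sum of $p_{i+r}-p_{i+1-r}$ over $p_i\asymp X^{1/k}$ is $O(rX^{1/k})$. So this difference exceeds $\Gamma r/2$ for $O(X^{1/k}/\Gamma)$ indices. Take the union over dyadic $r$.

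For (R2), apply (K) with $Q=8\Gamma$.

For (R3), (J) shows that the prime gaps longer than $E/2$ which meet $[X/2,3X]$ have total length $O(X\Gamma^{-40})$. Such a gap, of length $G$, excludes $O(G+\Gamma^3X^{1/2})=O(\Gamma^{33}G)$ values of $P$. $\square$

## 5. Exchanges between levels

A set of $i$ primes with excess $D$ arises from $\{p_1,\dots,p_i\}$ by replacing some primes below $P=p_{i+1}$ by equally many primes $\ge P$. The distances to $P$ of all the changed primes sum to $D$. Call the resulting increase in value the *gain*. If $u=D/P\le1/2$, Taylor's theorem gives, in level $k\le4$,
$$\text{gain}=u+O(u^2),\qquad \text{increase in weight}=Pw_k'(P)\big(u+O(u^2)\big).\tag{5.1}$$

We use the following fact, which is immediate by induction.

**(S)** If positive numbers $a_1,\dots,a_R$ satisfy $a_r\le G+\sum_{s<r}a_s$ for all $r$, then their consecutive subset sums differ by at most $G$.

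For a regular type and $i=i_k$, apply this to $a_r=p_{i+r}-p_{i+1-r}$ with $r\le X^{1/(2k)}$. Since $r\le a_r\le\Gamma r$, we may take $G=\Gamma^2$. Therefore
$$\text{in }[0,X^{1/k}/3],\text{ consecutive excesses of sets of }i_k\text{ primes differ by at most }\Gamma^2.\tag{5.2}$$

**Lemma 9.** If $n\in\mathcal N$ has regular type, then
$$D_1\le\Gamma^3X^{1/2},\qquad D_2\le\Gamma^3X^{1/6},\qquad D_3\le\Gamma^3X^{1/12},\qquad D_4\le\Gamma^3X^{1/30}.$$

*Proof.* Let a good $x$ cover $n$. Put $P_k=p_{i_k+1}$ and $u_k=D_k/P_k$. By Lemma 7(a), $u_k\ll K^4\eta$ and $P_kw_k'(P_k)=x(c_k+O(L^{-3}))$. The bound for $D_4$ follows.

We claim that, for $k\le3$,
$$u_k\le L^3\big(u_{k+1}^2+\Gamma^2/P_{k+1}\big).\tag{5.3}$$
Suppose not. Replace level $k$ of $S(n)$ by the first $i_k$ primes. By (5.2), we can replace level $k+1$ by a set of $i_{k+1}$ primes with excess
$$D_{k+1}+(1+L^{-2})u_kP_{k+1}+O(\Gamma^2).$$
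The rounding error $O(\Gamma^2/P_{k+1})$ and all the quadratic errors in (5.1) are $O(u_kL^{-3})$. So the total value changes by $u_kL^{-2}+O(u_kL^{-3})>0$. The total weight changes by
$$xu_k\big(c_{k+1}-c_k+O(L^{-2})\big),$$
which is negative by (3.2). This contradicts (2.1).

Applying (5.3) for $k=3,2,1$ in turn gives $u_k\ll L^3\Gamma^2X^{-1/(k+1)}$, which proves the lemma. $\square$

**Lemma 10.** There is a function $\Omega$ such that, for every $n\in\mathcal N$, levels $1$ to $4$ of $S(n)$ have total weight
$$\sigma(i_1)+D_1+\Omega(i_2,i_3,i_4;D_2,D_3,D_4)+O(H).$$

*Proof.* Let $2\le k\le4$, and suppose that $n,n'\in\mathcal N$ have the same $i_k$ and the same $D_k$. Let $\Delta v$ and $\Delta w$ be the differences in value and weight between their levels $k$. It suffices to show that $|\Delta w|\le H$.

Expand to second order about $P=p_{i_k+1}$, and put $u=D_k/P$. The terms of orders $0$ and $1$ cancel. For a common number $\Delta_2$ we obtain
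$$\Delta v=-\frac{\Delta_2}{2P^2}+O(u^3),\qquad \Delta w=\tfrac12w_k''(P)\Delta_2+O(Xu^3).$$
Hence $\Delta w+P^2w_k''(P)\Delta v=O(Xu^3)$, where $w_k''(P)>0$.

The level of larger value also has larger weight, since otherwise substituting it into the other set would contradict (2.1). Thus $\Delta v\,\Delta w\ge0$. It follows that $|\Delta w|\ll Xu^3\le X^{7/20+o(1)}$, which is less than $H$. $\square$

The next lemma excludes near-ties.

**Lemma 11.** Let $n<n'\le n+\xi X$ be jumps covered by the same good $x$. Suppose their types are regular and different. Then the difference $m$ of their types is wide, $x\in I_m$, and
$$\log\big(g(n')/g(n)\big)>\xi.$$

*Proof.* Lemmas 6(b) and 7(a) give $|m_k|\le2K^2M_k$ and $|\phi_m|\ll K^3\eta$. By (G3), $m$ is wide and $x\in I_m$.

Let $T_k$ be the sum of the primes in level $k$ of $S(n')$ minus the corresponding sum for $S(n)$. Put $t_k=T_k/x_k-m_k$. Then $t_k=\sum\pm(p/x_k-1)$, where the sum is over level $k$ of $S(n)\triangle S(n')$. By Lemma 6(b), the absolute values of these terms sum to $O(K^3\eta)$. Taylor's theorem gives
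$$\log\frac{g(n')}{g(n)}=\phi_m\log x+\sum_{k=1}^4t_k+O(K^6\eta^2),\qquad \frac{n'-n}{x}=\phi_m+\sum_{k=1}^4c_kt_k+O(K^6\eta^2).$$

By Lemmas 7(a) and 9,
$$x|t_1|\le\Gamma^3X^{1/2}+|m_1|K^3M_1\le X^{8/15+o(1)}.$$
So $t_1$ and $K^6\eta^2$ are both $o(\xi)$. Eliminating $t_2$ yields
$$F=\frac{n'-n}x-c_2\log\frac{g(n')}{g(n)}+o(\xi).$$
If the logarithm were at most $\xi$, then $F=O(\xi)$, contrary to (G5). $\square$

## 6. The first level

Every set of $i$ primes with excess $d<P=p_{i+1}$ satisfies
$$\text{gain}\le-\log(1-d/P).\tag{6.1}$$
This is in [N2] and [DNZ, Lemma 1]. To see it, pair each removed prime $q$ with an inserted prime $q'$, and note that
$$\prod \frac q{q'}\ge\prod\Big(1-\frac{q'-q}P\Big)\ge1-\frac dP.$$
We show that (6.1) is nearly attained for every even $d$ in the range we need. As in [DNZ], most of the excess comes from removing a single distant prime.

**Lemma 12.** Let $i=i_1$ for a regular type, and let $P=p_{i+1}$. For every even $d\in[H/2,\Gamma^3X^{1/2}+2]$, there is a set of $i$ primes with excess exactly $d$ and gain
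$$-\log(1-d/P)+O(\Gamma^{-27}/X).$$

*Proof.* We first obtain every even excess $e\in[H/2,3E]$ without inserting $P$.

*Steps of a fixed size.* Put $R=\lceil20\Gamma h\rceil$. By (R1), the differences within the pairs $(p_{i+2s-1},p_{i+2s})$, for $R<s\le2R$, sum to at most $4\Gamma R$. At least $R/2$ of them are at most $8\Gamma$. So some even $a\le8\Gamma$ is the difference in at least $2h$ pairs.

Fix $2h$ such pairs. Remove the $2h$ primes $p_{i-s}$ with $R<s\le R+2h$, and insert one prime from each pair. Depending on the choices, the excess takes each of the values
$$e_0+ta\quad(0\le t\le2h),\qquad\text{where }e_0\le8\Gamma Rh=X^{7/20+o(1)}.$$
All $6h$ primes involved are at distance more than $2h$ from $P$.

*Coarse adjustment.* Reserve these $6h$ primes, the prime $P$, and all primes in the two intervals of (R2). At most $9h$ primes are reserved. List the unreserved primes as $\cdots<q_2<q_1<P<q_1'<q_2'<\cdots$, and put $a_r=q_r'-q_r\ge r$ for $r\le X^{1/3}$.

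If $\Gamma(r+1)<h$, then (R1) gives $a_r<h$. Otherwise it gives $a_r\le\Gamma(r+9h)\le r(r-1)/2$. By (S), consecutive subset sums of the $a_r$ differ by at most $h$. So some collection of swaps $q_r\to q_r'$ has excess $e_1$ with
$$4h\le e-e_0-e_1\le5h.$$

*The residue class.* By the Chinese remainder theorem, every even class modulo $a$ is a difference of two reduced classes. So (R2) provides primes $p\in(P-2h,P-h]$ and $p'\in(P+h,P+2h]$ with $p'-p\equiv e-e_0-e_1\pmod a$. Then $e-e_0-e_1-(p'-p)$ is a multiple of $a$ in $[0,3h]$, so it equals $ta$ with $0\le t\le2h$. The three groups of swaps use disjoint sets of primes, and together they have excess exactly $e$.

*Conclusion.* If $d\le3E$, take $e=d$ and apply (5.1).

If $d>3E$, use (R3) to choose a prime $q=P-d+e$ with $E/2\le e\le E$. Then $e$ is even. Take the set of excess $e$ constructed above. It still contains $q$, because $P-q>2E$. Now replace $q$ by $P$. The excess becomes $d$, and the gain is
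$$\log\frac P{P-d+e}+\frac eP+O\Big(\frac{E^2}{X^2}\Big)=-\log\Big(1-\frac dP\Big)+O\Big(\frac{dE}{X^2}\Big).$$
The error term is $O(\Gamma^{-27}/X)$. $\square$

**Corollary 13.** Let $n\in\mathcal N$ have regular type. The first jump after $n$ is at most $w(S(n))+\Gamma^2$. If $D_1\ge H$, it is at most $w(S(n))+2$.

*Proof.* Suppose $D_1<H$. By (5.2), we can replace level $1$ by a set of $i_1$ primes with excess in $(D_1,D_1+\Gamma^2]$. This increases the value, by (5.1) and $H^2=o(X)$.

Suppose $D_1\ge H$. The excess $D_1$ is even, so by Lemma 9 we may apply Lemma 12 with $d=D_1+2$. By (6.1), the value increases by at least $(2+o(1))/P$. $\square$

Items of level $k\ge2$ have even weight. For $n\in\mathcal N$, level $1$ of $S(n)$ contains the prime $2$. Hence
$$w(S(n))\equiv i_1-1\pmod 2\qquad(n\in\mathcal N).\tag{6.2}$$

## 7. Proofs of Theorems 1 and 3

Call $n\in[W(X),W(2X))$ *typical* if:

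- $x(n)$ is defined;
- each of $n,n+1,n+2$ has regular type and has $D_1\ge X^{1/2}\Gamma^{-11}$;
- $\log(g(n+2)/g(n+1))\le\xi$.

**Lemma 14.** All but $O(X^2L/K)$ integers in $[W(X),W(2X))$ are typical.

*Proof.* The first condition is handled by (3.5). By Lemmas 7(b) and 8, only $O(K^{-18}X^2)$ integers in $\mathcal N$ have irregular type.

Next we count the $n\in\mathcal N$ of regular type with $D_1<X^{1/2}\Gamma^{-11}$. There are $O(K^7X/\eta)$ choices of type. By Lemma 9, there are $O(\Gamma^9X^{17/60})$ choices of $(D_2,D_3,D_4)$. Once these are fixed, Lemma 7(b), Lemma 10 and Corollary 13 confine $n$ to an interval of length $O(X^{1/2}\Gamma^{-11})$. The count is therefore
$$\ll K^7\Gamma^{-2}X^{1+13/60+17/60+1/2}\ll X^2/\Gamma.$$

Finally, $\log g(W(2X)+2)\ll X$. By telescoping, the third condition fails for $O(X/\xi)=O(X^{7/5})$ integers. $\square$

**Proof of Theorem 1.** Let $n$ be typical. By Corollary 13, at least one of $n+1,n+2$ is a jump. If both were jumps, their types would differ by (6.2), and Lemma 11 would contradict typicality. So *exactly one of $n+1,n+2$ is a jump.*

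Since $W(X)\asymp X^2/L$, summing Lemma 14 over powers of two $X$ shows that this holds for all but $O(N/\log^{A-2}N)$ integers $n\le N$. Summing over $n$ gives
$$2\gamma(N)=N+O(N/\log^{A-2}N).$$
If the property holds for both $n=n_j-1$ and $n=n_j$, then $n_{j+1}=n_j+2$. As $A$ is arbitrary, the theorem follows. $\square$

**Proof of Theorem 3.** Let $n$ be typical and $x=x(n)$. Then $x\sim\sqrt{n\log n}$.

(i) The proof of Corollary 13 gives $\log(g(n+2)/g(n))\ge(2+o(1))/x$. Conversely, use Lemma 12 to lower the excess of level $1$ of $S(n+2)$ by $2$. The new set has weight at most $n$. By (6.1), its value is at least $\log g(n+2)-(2+o(1))/x$.

(ii) Let $x^*$ be the least real number with $W(x^*)>n$, and put $\rho^*=x^*/\log x^*$. Then $|x-x^*|\le1$. Both $S_{x^*}$ and its left limit have benefit zero at $x^*$, and their weights enclose $n$. So $\Psi$ has a supporting line of slope $1/\rho^*$ at $n$. Consequently
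$$v(S_x)+\frac{n-W(x)}{\rho^*}\le\Psi(n)\le v(S_x)+\frac{n-W(x)}\rho.$$
This gives
$$\Psi(n)-\log g(n)=B_x(n)/\rho+O(L^2/X).$$
Lemma 7(a) now yields the upper bound.

For the lower bound, suppose $B_x(n)\le\eta X/K^2$. By Lemma 6(b),
$$n=W(x)+x\phi_m+O(\eta X/K^2),$$
where $|m_k|\le M_k$ and $|\phi_m|\ll L$. There are $O(X)$ possible values of $x(n)$, and $O(L/\eta)$ vectors $m$ for each. So only $O(X^2L/K^2)$ further integers must be discarded.

(iii) Put $d=D_1$ and $P=p_{i_1+1}$, so that $\Gamma^{-11}\le d/X^{1/2}\le\Gamma^3$. The smallest prime removed from $\{p_1,\dots,p_{i_1}\}$ is $\mu_1$. Write $\mu_1=P-b$. By Taylor's theorem, the gain of level $1$ is at most
$$\frac dP+\frac{db}{2P^2}+O\Big(\frac{d^3}{X^3}\Big).$$
By optimality and Lemma 12, it is at least $d/P+d^2/(2P^2)-O(\Gamma^{-27}/X)$. Hence $0\le d-b\ll d\,\Gamma^{-5}$.

Every other changed prime, including $P^+$, lies within $d-b$ of $P$. Also $\mu_2\le p_{i_1+2}\le P+2\Gamma$. Thus $P^+-\mu_1\sim d$ and $|P^+-\mu_2|\ll d\,\Gamma^{-5}$.

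Summing the exceptional sets over powers of two $X$, and increasing $A$ by $2$, completes the proof. $\square$

## 8. Proof of Theorem 2

Take $A=10$. We first find many odd gaps, and then show that almost all of those found equal $1$.

**Step 1: many jumps.** Let $x$ be good. Suppose that $m\in\mathbb Z^4$ satisfies
$$|m_k|\le5M_k/K^2\quad(k=2,3,4),\qquad |\phi_m|\le2.$$
Then $|m_1|\ll M_2$. We claim that $n=w(S_{x,m})$ is a jump.

By (2.3) and Lemma 6(a), $B_x(n)\le K^{-3}\eta X$. Let $m'$ be the vector attached to $S(n)$ by Lemma 6(b). The two parts of that lemma give
$$|m_k'|\ll K^{-3/2}M_k,\qquad |\phi_{m'-m}|\ll K^{-3}\eta.$$
So $m'=m$, by (G4) with $s=1$. Hence $n\ge w(S(n))\ge w(S_{x,m})=n$, which proves the claim.

**Step 2: many odd gaps.** Apply Lemma 5 with $s=K^3$ and $t=-1/2$. Double the resulting vector and add $(1,0,0,0)$. This gives a vector $m^\circ$ with
$$m_1^\circ\text{ odd},\qquad |m_k^\circ|\le4M_k/K^2\quad(k=2,3,4),\qquad |\phi_{m^\circ}|\le4K^9\eta.$$

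For each $(m_2,m_3,m_4)$ with $|m_k|\le M_k/K^2$, choose $m_1$ so that $|\phi_m|\le1$. By Step 1 and (6.2), $w(S_{x,m})$ and $w(S_{x,m+m^\circ})$ are jumps of opposite parity. So there are consecutive jumps $n<n'$ with $n'-n$ odd and
$$n,\ n'=W(x)+x\phi_m+O(K^9\eta X).$$

There are $\gg K^{-6}/\eta$ such vectors $m$, and their values $\phi_m$ are $\eta/K$-separated by (G4). Keep $\gg K^{-17}/\eta$ of them whose values are $K^{10}\eta$-separated.

By (3.5), $|\mathcal N|\gg X^2/L$. So a maximal family of good $x$ whose values $W(x)$ are $XL^2$-separated has $\gg X/L^3$ members. Carry out the construction for each member. This produces $\gg K^{-18}X/\eta$ pairs $(n,n')$ of consecutive jumps with odd difference.

Integers from different pairs are $\gg K^{10}\eta X$ apart, so they have different types by Lemma 7(b). Discard the pairs in which an irregular type occurs. By Lemma 8, the remaining family $\mathcal F$ satisfies
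$$|\mathcal F|\gg K^{-18}X^{73/60}.\tag{8.1}$$

**Step 3: the structure of a longer odd gap.** Suppose that $(n,n')\in\mathcal F$ and $n'-n\ge3$. Write $D_k$ and $D_k'$ for the excesses of $n$ and $n'$. Corollary 13 gives
$$D_1<H,\qquad n'-n\le\Gamma^2.$$
The two types differ by (6.2). By Lemma 11, their difference $m$ is wide, $x\in I_m$, and $\log(g(n')/g(n))>\xi$. Since $g(n'-1)=g(n)$, every set lighter than $S(n')$ has value less than $v(S(n'))-\xi$.

It follows that $D_1'=D_2'=0$. If $D_1'>0$, replacing level $1$ by the initial segment of primes of the same size lowers the weight. By Lemma 9, this loses value at most $X^{-1/2+o(1)}<\xi$, a contradiction.

If $D_2'>0$, use (5.2) to lower the excess of level $2$ by an amount in $[1,\Gamma^2]$. By (5.1) and Lemma 9, the weight falls by at least $cX^{1/2}-X^{1/3+o(1)}>0$, for some constant $c>0$. The value falls by at most $X^{-1/2+o(1)}$, which is again a contradiction.

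**Step 4: longer odd gaps are rare in $\mathcal F$.** A pair in $\mathcal F$ is determined by the type $(i_1,i_2,i_3,i_4)$ of $n$. We count the types that can arise in Step 3.

Fix the wide vector $m$. By (3.3), $x_k$ lies in an interval of length $X^{o(1)}M_k^2/|m_2|$. By Lemma 7(a), the number of possible triples $(i_2,i_3,i_4)$ is at most
$$X^{o(1)}\prod_{k=2}^4M_k\Big(1+\frac{M_k}{|m_2|}\Big)\le X^{o(1)}\frac{M_2}{\eta\,|m_2|}.$$
By Lemma 9, the number of possible tuples $(D_2,D_3,D_4,D_3',D_4')$ is at most
$$X^{1/6+2/12+2/30+o(1)}=X^{2/5+o(1)}.$$

Fix all these data. The sets $S(n)$ and $S(n')$ agree in levels $k\ge5$. By Lemma 10 and Step 3, the difference $\sigma(i_1+m_1)-\sigma(i_1)$ is therefore determined up to $O(H)$. This difference is a monotone function of $i_1$, with steps of size
$$|p_{i_1+m_1+1}-p_{i_1+1}|\ge|m_1|.$$
Since $|m_1|\le H$, there are $O(H/|m_1|)$ possible values of $i_1$.

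Finally, $\sum_{m\text{ wide}}|m_1m_2|^{-1}\le X^{o(1)}M_3M_4$. So the number of pairs in $\mathcal F$ with $n'-n\ge3$ is at most
$$X^{2/5+o(1)}\,\eta^{-2}H=X^{72/60+o(1)}.$$

By (8.1), there are $\gg K^{-18}X^{73/60}$ pairs with $n'-n=1$. All of them lie below $W(2X)+O(X)\ll X^2/L$. Taking $X=\lfloor c\sqrt{N\log N}\rfloor$ with a small constant $c>0$ proves Theorem 2. $\square$
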